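\documentclass[reqno]{amsart}
\usepackage{amssymb,slashed}

\newcommand{\D}{\slashed{D}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sph}{\mathbb S}
\newcommand{\cH}{\mathcal H}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cX}{\mathcal X}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\codim}{codim}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Existence for super-Liouville equations]{Existence for Super-Liouville
Equations on Closed Riemann Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the super-Liouville equations with the signs of Jost, Wang and
Zhou. When the coupling exceeds an absolute constant, we show that they have
infinitely many solutions on every closed spin surface. At the original
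coupling, the same holds in positive genus for a fixed, absolute number of
spinor fields. The action of a solution does not control its area, and the
Palais--Smale condition can fail. We bound the area by a relative Morse index
instead.
\end{abstract}
\maketitle

\section{Introduction}

Let $(M,g)$ be a closed connected Riemann surface with a spin structure,
Gaussian curvature $K_g$ and Dirac operator $\D$. For a function $u$, a spinor
$\psi$ and a constant $\mu>0$, the super-Liouville action is
\begin{equation}\label{action}
E(u,\psi)=\int_M\Big\{\frac12|\nabla u|^2+K_gu
+\la(\D+e^u)\psi,\psi\ra-\mu e^{2u}\Big\}dv .
\end{equation}
Its critical points solve
\begin{equation}\label{SL}
\left\{
\begin{array}{rcl}
-\Delta u&=&2\mu e^{2u}-e^u|\psi|^2-K_g,\\[2pt]
\D\psi&=&-e^u\psi
\end{array}\right.\qquad\text{in }M.
\end{equation}
Jost, Wang and Zhou \cite{JWZ} introduced this conformally invariant system,
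with $\mu=1$. After a constant is added to $u$, it reads
$-\Delta u=e^{2u}-\rho e^u|\psi|^2-K_g$, $\D\psi=-\rho e^u\psi$, with
$\rho=(2\mu)^{-1/2}$. Thus small $\mu$ means strong coupling.

Sequences of solutions with $\int_M(e^{2u}+|\psi|^4)dv\le C$ are by now well
understood, see \cite{JWZ}, \cite{JWZZ}, \cite{JZZ}, and \cite{LZ} for a
boundary value problem. Much less is known about whether solutions exist.
Integrating the first equation gives
\begin{equation}\label{GB}
\int_Me^u|\psi|^2dv=2\mu\int_Me^{2u}dv-2\pi\chi(M).
\end{equation}
So in positive genus there is no solution with $\psi=0$ from which a
bifurcation or linking argument could start. Moreover, \eqref{GB} does not
bound the area $\int_Me^{2u}dv$, and $E$ is unbounded below in $u$ and
strongly indefinite in $\psi$.

The closest existence results, due to Jevnikar, Malchiodi and Wu, concern
systems with other signs. In genus at least two they reverse both nonlinear
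terms in the first equation and find a min-max solution \cite{JMW1}. On the
sphere they reverse the spinor term and find solutions bifurcating from the
eigenvalues of $\D$ \cite{JMW2}. See \cite{HZ} and \cite{HWZ} for further
work on the sphere and on surfaces with boundary. To our knowledge, no
existence theorem valid on every closed surface has been published for
\eqref{SL} itself, for any value of $\mu$.

In this paper we prove such a theorem (Theorem \ref{main1}). \emph{There is an
absolute constant $\mu_0>0$ such that, for $0<\mu\le\mu_0$, for every closed
Riemann surface and every spin structure, \eqref{SL} has a sequence of smooth
solutions $(u_i,\psi_i)$ with $\psi_i\not\equiv0$ and}
\begin{equation}\label{infty}
\int_Me^{2u_i}dv\to+\infty,\qquad E(u_i,\psi_i)\to-\infty .
\end{equation}
There is no genericity or symmetry assumption, and harmonic spinors are
allowed. In fact, for every large $R$ there is a solution with area between
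$R/2$ and $CR$.

One may also let $\psi=(\psi_1,\dots,\psi_n)$ consist of $n$ spinors, with
$|\psi|^2=\sum|\psi_a|^2$. For this system we reach the original coupling
(Theorem \ref{main2}). \emph{For every $\mu\in(0,2)$ there is a number
$n_0(\mu)$, independent of the surface, such that solutions with \eqref{infty}
exist on every closed spin surface of positive genus whenever $n\ge n_0(\mu)$.}

Our constant $\mu_0$ is smaller than one, and we do not compute $n_0(1)$.
\emph{The case of a single spinor with $\mu=1$, in genus at least two, is
therefore not settled here.}

The main difficulty is to bound the area. In Section 3 we exhibit, for
arbitrarily small $\mu$, solutions of constant action whose area tends to
infinity. They blow up along a closed curve. What bounds the area is the Morse
index, measured relative to the positive spectrum of $\D$. The use of Morse
indices for a priori bounds goes back to Bahri and Lions \cite{BL}. Here two
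effects compete. The potential $e^u$ in $\D+e^u$ creates positive directions
for the second variation, while the term $-\mu e^{2u}$ and the coupling
between $u$ and $\psi$ destroy them. In Section 4 we show that, in the ranges
above, the first effect exceeds the second by a fixed multiple of the area.
This estimate uses no pointwise bound on $u$ and no $L^4$ bound on $\psi$. In
Section 5 we penalize large areas, obtain critical points of controlled index
from the homology of projective spaces, and conclude that the penalization is
inactive.

\section{Spinors and eigenvalues}

We refer to \cite{LM} for spin geometry. We regard the spinor bundle
$\Sigma M$ as a real bundle of rank four, and $\la\cdot,\cdot\ra$ is the real
part of its Hermitian metric. All dimensions are real. Since the rank exceeds
$\dim M$, there is a smooth spinor $\phi_0$ with $|\phi_0|\equiv1$, which we
fix. Clifford multiplication by the volume element is an isometry that
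anticommutes with $\D$. Hence, for any smooth $V>0$, the eigenvalues of
$\D\eta=\lambda V\eta$ are symmetric about zero.

If $g$ is replaced by $e^{2f}g$ and $(u,\psi)$ by $(u-f,e^{-f/2}\psi)$, then
\eqref{SL} and the area are preserved, and $E$ changes by a constant. We may
therefore assume that $K_g\equiv1$, $0$ or $-1$. Integrals without a domain
are taken over $M$ with respect to $dv$, and $d(x,y)$ is the distance.

Throughout, $c$ and $C$ are positive \emph{absolute} constants. Constants
$C_*$ may depend on the spin surface and on the parameters $\mu$, $n$ and
$\delta$, but on nothing else.

For $\tau\ge1$ put $B=(\D^2+\tau^2)^{1/2}$. Let $\varphi_j$ be an
$L^2$-orthonormal basis of eigenspinors of $\D$, and write
$B\varphi_j=\beta_j\varphi_j$. The smoothing operators
\[
R_\epsilon=\pi^{-1/2}\int_\epsilon^\infty t^{-1/2}e^{-tB^2}dt
\]
increase to $B^{-1}$ as $\epsilon\downarrow0$.

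\begin{lm}\label{heat}
One can choose $\tau$, depending on $M$, so that the following hold.
\begin{enumerate}
\item[a)] $|R_\epsilon(x,y)|\le C/d(x,y)$ for all $\epsilon>0$.
\item[b)] $\sum_{\beta_j\le s}|\varphi_j(x)|^2\le Cs^2$ for all $s>0$ and
$x\in M$.
\item[c)] For smooth $V>0$ and $t>0$, the operator $V^{1/2}B^{-1}V^{1/2}$ has
at most $Ct^2\int V^2$ eigenvalues larger than $1/t$.
\end{enumerate}
\end{lm}

\begin{proof}
By the short time parametrix, the scalar heat kernel is at most
$t^{-1}e^{-d^2/4t}+C_M$ for all $t>0$, with $C_M$ depending on $M$. The
formula $\D^2=\nabla^*\nabla+K_g/2$ and Kato's inequality give
\[
|e^{-tB^2}(x,y)|\le t^{-1}e^{-d(x,y)^2/4t}+C_Me^{-t\tau^2/2}.
\]
Choose $\tau\ge1$ with $\tau\ge C_M\operatorname{diam}M$ and $\tau^2\ge C_M$.
Integration in $t$ gives a). Also $|e^{-tB^2}(x,x)|\le C/t$, and $t=s^{-2}$
gives b).

Part c) is a Cwikel--Lieb--Rozenblum inequality. To see that its constant is
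absolute, we repeat the argument of Rumin \cite{Ru} and Frank \cite{F}. If
there are $N$ such eigenvalues, then there are spinors $\xi_1,\dots,\xi_N$
with $\int\la B\xi_i,\xi_l\ra=\delta_{il}$ and $\int V|\xi_i|^2>1/t$. Put
$\varrho=\sum|\xi_i|^2$. Bessel's inequality and a dyadic summation of b) give
\[
\sum_i|(1_{\{B\le s\}}\xi_i)(x)|^2\le
\sum_{\beta_j\le s}\beta_j^{-1}|\varphi_j(x)|^2\le Cs .
\]
Therefore
\[
N=\int_0^\infty\sum_i\|1_{\{B>s\}}\xi_i\|_{L^2}^2\,ds
\ge\int_M\int_0^\infty\big(\sqrt\varrho-\sqrt{Cs}\big)_+^2\,ds\,dv
=c\int\varrho^2 .
\]
It follows that $N/t\le\int V\varrho\le C\|V\|_{L^2}N^{1/2}$.
\end{proof}

We fix this $\tau$. Let $\cH=H^{1/2}(\Sigma M)$, with the norm
$\|\xi\|^2=\int\la B\xi,\xi\ra$. It embeds continuously in $L^4$ and compactly
in $L^p$ for $p<4$. Let $\cH^+$ be the closed span of the eigenspinors of $\D$
with eigenvalue larger than $\tau$. Then
\begin{equation}\label{plus}
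\int\la\D\xi,\xi\ra\ge\frac12\|\xi\|^2\qquad\text{for }\xi\in\cH^+ .
\end{equation}
On $n$-tuples of spinors all operators act componentwise.

We use the following refinement, due to Hassannezhad \cite{H}, of a theorem of
Korevaar \cite{K}: for every smooth metric on a closed orientable surface of
genus $\gamma$, the eigenvalues of the Laplacian satisfy
\begin{equation}\label{Kor}
\lambda_k\cdot\operatorname{Area}\le C(\gamma+k),\qquad k\ge1 .
\end{equation}
It yields a variant of a result of Grigor'yan, Nadirashvili and Sire
\cite{GNS} on potentials that change sign.

\begin{lm}\label{signed}
Let $W$ be smooth with $\int W>0$. Then $\int|\nabla f|^2\le\int Wf^2$ on a
space of smooth functions of dimension at least
\[
c\,\frac{(\int W)^2}{\int(1+|W|)}-C_* .
\]
\end{lm}

\begin{proof}
Put $\Theta=(1+W^2)^{1/2}$ and minimize
$\int(|\nabla\zeta|^2-W\zeta^2+\frac12\Theta\zeta^4)$ over $H^1(M)$. Testing
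with constants, we see that the minimum is at most
$-(\int W)^2/(2\int\Theta)<0$. Hence there is a smooth positive minimizer, and
$-\Delta\zeta=W\zeta-\Theta\zeta^3$. The maximum principle gives $\zeta\le1$.
By the equation, the minimum equals $-\frac12\int\Theta\zeta^4$. Thus the
metric $\Theta\zeta^4g$ has area at least $(\int W)^2/\int\Theta$. For
$f=\zeta G$ we have
\[
\int(|\nabla f|^2-Wf^2)=\int(\zeta^2|\nabla G|^2-\Theta\zeta^4G^2)
\le\int(|\nabla G|^2-\Theta\zeta^4G^2).
\]
Let $G$ range over the span of the Laplace eigenfunctions of $\Theta\zeta^4g$
with eigenvalue at most one, and apply \eqref{Kor}.
\end{proof}

\section{Properties of the action}

We write
\begin{gather*}
A(u)=\int e^{2u},\qquad \cD(u)=\int|\nabla u|^2,\qquad
S(u)=\frac12\cD(u)+\int K_gu,\\
Q_u(\xi)=\int\la(\D+e^u)\xi,\xi\ra ,
\end{gather*}
so that $E(u,\psi)=S(u)-\mu A(u)+Q_u(\psi)$. At a solution, $Q_u(\psi)=0$.

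We begin with an example. It is not used later, but it shows why a bound on
the action cannot give compactness.

\begin{prop}\label{wall}
Let $M=\R^2/(2\pi\Z)^2$ with the trivial spin structure, and let
$\mu=1/(2\ell^2)$ for an integer $\ell\ge1$. Then \eqref{SL} has solutions
with $E=-2\pi^2$ and arbitrarily large area.
\end{prop}

\begin{proof}
Take $a>b>0$ with $a^2-b^2=2\mu$, and a constant unit spinor $v$ with
$e_1\cdot v=iv$. Set
\[
u=-\log(a+b\cos x_1),\qquad
\psi=\sqrt a\,\exp\Big(i\int_0^{x_1}e^{u}\,dx_1\Big)v .
\]
Since $\int_0^{2\pi}e^udx_1=2\pi/\sqrt{2\mu}=2\pi\ell$, the spinor is
periodic, and $\D\psi=-e^u\psi$. Differentiation gives
\[
-u''=2\mu e^{2u}-ae^u,\qquad \frac12(u')^2+\mu e^{2u}-ae^u=-\frac12 .
\]
The first identity shows that $(u,\psi)$ is a solution, and that
$2\mu A=a\int e^u=4\pi^2\ell a$. The second then gives
$E=\frac12\cD-\mu A=-2\pi^2$. Now let $a\to\infty$.
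\end{proof}

In this example $u\to+\infty$ on the circle $\{x_1=\pi\}$ and $u\to-\infty$
elsewhere.

Next we record a lower bound for $S$. In positive genus let $\cX=H^1(M)$ and
$\alpha=\frac12$. On $\Sph^2\subset\R^3$ let $\alpha=\frac15$ and
\[
\cX=\Big\{u\in H^1(\Sph^2):\ \int x_ie^{2u}=0,\ i=1,2,3\Big\}.
\]

\begin{lm}\label{coercive}
For $u\in\cX$ we have $S(u)\ge\alpha\cD(u)+\pi\chi(M)\log A(u)-C_*$.
\end{lm}

\begin{proof}
If $\bar u$ is the mean of $u$, then
\[
\int K_gu=\pi\chi(M)\Big(\log A(u)-\log\int e^{2(u-\bar u)}\Big).
\]
For $\chi(M)\le0$ apply Jensen's inequality. On the sphere, Aubin's inequality
\cite{A} states that
$\log\int e^{2(u-\bar u)}\le(\frac1{8\pi}+\epsilon)\cD(u)+C_\epsilon$ for
$u\in\cX$ and $\epsilon>0$. Take $\epsilon=1/(40\pi)$.
\end{proof}

\section{Morse index estimate}

In this section $u$ is any smooth function, $V=e^u$, and $\psi$ is any smooth
$n$-tuple of spinors. We abbreviate $A=A(u)$ and $\cD=\cD(u)$. The second
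variation of $E$ at $(u,\psi)$, in the direction
$(w,\xi)\in H^1(M)\times\cH^{\oplus n}$, is
$\cL(w,\xi)+\int V|\psi|^2w^2$, where
\begin{equation}\label{L}
\cL(w,\xi)=\int\big(|\nabla w|^2-4\mu V^2w^2\big)
+4\int Vw\la\psi,\xi\ra+2Q_u(\xi).
\end{equation}
We look for a large subspace on which $\cL$ is positive. First we count the
positive directions that $Q_u$ has beyond $\cH^+$.

\begin{lm}\label{gain}
For $0<\delta\le\frac14$ there are $c_\delta,\sigma>0$, depending only on
$\delta$, with the following property. If $\cD\le4(1-3\delta)A$, then there is
a finite dimensional space $Y\subset\cH$ with $\dim Y\ge c_\delta A-C_*$ and
\begin{equation}\label{Qpos}
Q_u(\xi^++\eta)\ge\sigma\big(\|\xi^+\|^2+\|\eta\|^2\big)
\qquad\text{for }\xi^+\in\cH^+,\ \eta\in Y .
\end{equation}
\end{lm}

\begin{proof}
We may assume that $A$ exceeds a large constant $C_*$, since otherwise $Y=0$
will do.

\medskip\noindent{\it Step 1. Small eigenvalues.}
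For a real function $f$ let $\eta=e^{u/2}f\phi_0$. Then $V|\eta|^2=V^2f^2$,
and
\begin{align*}
V^{-1}|\D\eta|^2&=\Big|\big(\nabla f+\tfrac12f\nabla u\big)\cdot\phi_0
+f\D\phi_0\Big|^2\\
&\le\frac{1+\delta}4f^2|\nabla u|^2
+\frac4\delta\big(|\nabla f|^2+f^2|\D\phi_0|^2\big).
\end{align*}
Consequently
\begin{equation}\label{ray}
\int V^{-1}|\D\eta|^2\le(1-\delta)\int V|\eta|^2
\end{equation}
whenever $\int|\nabla f|^2\le\int Wf^2$, where
\[
W=\frac\delta4\Big((1-\delta)V^2-\frac{1+\delta}4|\nabla u|^2\Big)
-|\D\phi_0|^2 .
\]
Since $1-\delta-(1+\delta)(1-3\delta)\ge\delta$ and $A$ is large, we have
$\int W\ge\delta^2A/8$ and $\int(1+|W|)\le2A$. By Lemma \ref{signed},
\eqref{ray} holds on a space of dimension at least $c\delta^4A-C_*$.

The operator $V^{-1}\D$ is self-adjoint on $L^2(Vdv)$. By the min-max
principle for its square, it has at least $c\delta^4A-C_*$ eigenvalues with
$\lambda^2\le1-\delta$. Its spectrum is symmetric and its kernel is $\ker\D$.
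So the span $Y_0$ of its eigenspinors with $-\sqrt{1-\delta}\le\lambda<0$
satisfies $\dim Y_0\ge2c_\delta A-C_*$, for a suitable $c_\delta>0$.

For $\eta\in Y_0$ put $y=V^{-1/2}\D\eta$. The eigenvalues in question satisfy
$-\lambda\ge(1+\frac\delta2)\lambda^2$, and hence
\begin{equation}\label{R}
-\int\la\D\eta,\eta\ra-\int|y|^2\ge\frac\delta2\int|y|^2 .
\end{equation}

\medskip\noindent{\it Step 2. Control of the norm.}
Choose $t\in(0,1]$ with $Ct^2\le c_\delta$, where $C$ is the constant of Lemma
\ref{heat} c). Let $Y$ consist of those $\eta\in Y_0$ that satisfy two
conditions: $\eta$ is $L^2$-orthogonal to the eigenspinors of $\D$ with
eigenvalue in $[-\tau,\tau]$, and $y$ is $L^2$-orthogonal to the eigenspinors
of $V^{1/2}B^{-1}V^{1/2}$ with eigenvalue larger than $1/t$. Then
$\dim Y\ge c_\delta A-C_*$, and for $\eta\in Y$,
\begin{equation}\label{norm}
\|\eta\|^2\le2\int\la B^{-1}\D\eta,\D\eta\ra
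=2\int\la V^{1/2}B^{-1}V^{1/2}y,y\ra\le\frac2t\int|y|^2 .
\end{equation}

\medskip\noindent{\it Step 3. Positivity.}
Let $\xi=\xi^++\eta$. Expanding $|V^{1/2}\xi+y|^2\ge0$ gives
$V|\xi|^2\ge-2\la\xi,\D\eta\ra-|y|^2$. As $\D$ is symmetric,
\[
Q_u(\xi)\ge\int\la\D\xi^+,\xi^+\ra-\int\la\D\eta,\eta\ra-\int|y|^2 .
\]
Now \eqref{plus}, \eqref{R} and \eqref{norm} give \eqref{Qpos} with
$\sigma=\delta t/4$.
\end{proof}

Next we count the scalar directions in which the other terms of \eqref{L} can
be large. The spinor enters only through $\int V|\psi|^2$, the quantity
controlled by \eqref{GB}.

\begin{lm}\label{loss}
There is an absolute constant $C_1$ such that, for all $\kappa,\varepsilon>0$,
there is a closed subspace $U\subset H^1(M)$, containing no nonzero constant,
with
\begin{equation}\label{codim}
\codim U\le C\Big(\cD+\kappa A+\varepsilon^{-2}\kappa^{-1/2}
\int V|\psi|^2\Big)+C_*
\end{equation}
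and such that, for $w\in U$ and $\xi\in\cH^{\oplus n}$,
\begin{equation}\label{small}
\int V^2w^2\le\frac{C_1}\kappa\int|\nabla w|^2,\qquad
\Big|\int Vw\la\psi,\xi\ra\Big|\le\varepsilon\|\nabla w\|_{L^2}\|\xi\| .
\end{equation}
The constants are independent of $n$.
\end{lm}

\begin{proof}
{\it Step 1. A covering.}
We use a Besicovitch covering, as in Rozenblum's method \cite{Ro}. Fix a small
$r_0>0$ depending only on $M$. Define $r(x)\in(0,r_0]$ by
\[
\int_{\{d(x,\cdot)<r(x)\}}\big(|\nabla u|^2+\kappa V^2+r_0^{-2}\big)=1 .
\]
The function $r$ is continuous. Choose open discs $\Omega_i$ with centre $z_i$
and radius $r_i=r(z_i)$ successively, letting $z_i$ maximize $r$ on the
complement of the earlier discs. Then $d(z_i,z_l)\ge\max(r_i,r_l)$ for
$i\ne l$, so finitely many discs are chosen and they cover $M$. If
$x\in\Omega_i\cap\Omega_l$, then $z_iz_l$ is the longest side of the triangle
$xz_iz_l$. As $r_0$ is small, the angle at $x$ is at least $\pi/4$. Hence each
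point lies in at most eight discs, and there are at most
$8(\cD+\kappa A)+C_*$ discs.

After rescaling, each $\Omega_i$ is a unit disc of small constant curvature.
The standard inequalities on $\Omega_i$ therefore hold with absolute
constants. Let $u_i$ be the mean of $u$ on $\Omega_i$. The Moser--Trudinger
inequality gives $\int_{\Omega_i}e^{4(u-u_i)}\le Cr_i^2$, and Jensen's
inequality gives $r_i^2e^{2u_i}\le C/\kappa$. Thus
\begin{equation}\label{V4}
\|V\|_{L^4(\Omega_i)}\le C(\kappa r_i)^{-1/2}.
\end{equation}
Let $U_0$ be the space of $w\in H^1(M)$ with mean zero on every $\Omega_i$,
with the norm $\|\nabla w\|_{L^2}$. For $w\in U_0$ we have
$\|w\|_{L^4(\Omega_i)}^2\le Cr_i\int_{\Omega_i}|\nabla w|^2$. H\"older's
inequality, \eqref{V4} and summation over $i$ give the first inequality of
\eqref{small} on $U_0$.

\medskip\noindent{\it Step 2. A Hilbert--Schmidt estimate.}
Let $b(w,\xi)=\int Vw\la\psi,\xi\ra$ on $U_0\times\cH^{\oplus n}$. We claim
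that
\begin{equation}\label{HS}
\|b\|_{HS}^2\le C\kappa^{-1/2}\int V|\psi|^2 .
\end{equation}
Partition $M$ into measurable sets $F_i\subset\Omega_i$. Let $G_i$ be the
Neumann Green function of $\Omega_i$ with mean zero. It satisfies
\[
|G_i(x,y)|\le C\Big(1+\log\frac{2r_i}{d(x,y)}\Big)
\le C\Big(\frac{r_i}{d(x,y)}\Big)^{1/4}.
\]
For $f\in L^2(M)$, the Cauchy--Schwarz inequality and the bounded overlap give
\[
\sup_{w\in U_0,\ \|\nabla w\|_{L^2}=1}\Big(\int fw\Big)^2
\le8\sum_i\iint_{F_i\times F_i}G_i(x,y)f(x)f(y),
\]
and each term on the right is nonnegative. We apply this to
$f=V\la\psi,\xi\ra$ and sum over the orthonormal basis of $\cH^{\oplus n}$
formed by the $\beta_j^{-1/2}\varphi_j$ in each component. By monotone
convergence,
\[
\|b\|_{HS}^2\le8\lim_{\epsilon\downarrow0}\sum_i\iint_{F_i\times F_i}
G_i(x,y)V(x)V(y)\la\psi(x),R_\epsilon(x,y)\psi(y)\ra .
\]
Using Lemma \ref{heat} a), the inequality
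$2|\psi(x)||\psi(y)|\le|\psi(x)|^2+|\psi(y)|^2$ and symmetry, we obtain
\[
\|b\|_{HS}^2\le C\sum_i\int_{F_i}V(x)|\psi(x)|^2
\Big(r_i^{1/4}\int_{\Omega_i}\frac{V(y)}{d(x,y)^{5/4}}\,dv(y)\Big)dv(x).
\]
The norm of $d(x,\cdot)^{-5/4}$ in $L^{4/3}(\Omega_i)$ is at most
$Cr_i^{1/4}$. By \eqref{V4}, the expression in parentheses is at most
$C\kappa^{-1/2}$. This proves \eqref{HS}.

The operator $U_0\to\cH^{\oplus n}$ that represents $b$ has at most
$\varepsilon^{-2}\|b\|_{HS}^2$ singular values larger than $\varepsilon$. Let
$U\subset U_0$ be the orthogonal complement of the corresponding singular
vectors.
\end{proof}

We now compare the two counts. Recall the number $\alpha$ from Section 3.

\begin{thm}\label{index}
There are absolute constants $\mu_0,c_0>0$, and for each $\mu\in(0,2)$ a
number $n_0(\mu)$, with the following property. Assume that either
\begin{enumerate}
\item[i)] $0<\mu\le\mu_0$ and $n\ge1$, or
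\item[ii)] $M$ has positive genus, $0<\mu<2$ and $n\ge n_0(\mu)$.
\end{enumerate}
For every $L>0$ there is $A_0$, depending on $L,\mu,n$ and the spin surface,
such that if
\begin{equation}\label{hyp}
A\ge A_0,\qquad\alpha\cD\le\mu A+L\log A,\qquad
\int V|\psi|^2\le2\mu A+L,
\end{equation}
then there are a closed subspace $U\subset H^1(M)$, containing no nonzero
constant, and a finite dimensional space $Y\subset\cH$, with
\begin{equation}\label{count}
n\dim Y-\codim U\ge c_0A
\end{equation}
and
\begin{equation}\label{Lpos}
\cL(w,\xi^++\eta)\ge\frac14\int|\nabla w|^2
+\sigma\big(\|\xi^+\|^2+\|\eta\|^2\big)
\end{equation}
for all $w\in U$, $\xi^+\in(\cH^+)^{\oplus n}$ and $\eta\in Y^{\oplus n}$.
Here $\sigma>0$ depends only on $\mu$.
\end{thm}

\begin{proof}
Suppose that $\cD\le4(1-3\delta)A$, and take $Y$ and $\sigma$ from Lemma
\ref{gain}. Take $U$ from Lemma \ref{loss}, with $\kappa\ge8C_1\mu$ and
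$\varepsilon^2=\sigma/32$. For $w\in U$ and $\xi=\xi^++\eta$ we have
$4\mu\int V^2w^2\le\frac12\int|\nabla w|^2$ and
\[
4\Big|\int Vw\la\psi,\xi\ra\Big|
\le\frac14\int|\nabla w|^2+\frac\sigma2\|\xi\|^2
\le\frac14\int|\nabla w|^2+\sigma\big(\|\xi^+\|^2+\|\eta\|^2\big).
\]
Together with \eqref{Qpos}, this gives \eqref{Lpos}. It remains to choose
$\delta$ and $\kappa$. We take $A_0$ so large that $\int V|\psi|^2\le3\mu A$.

In case i) we have $\cD\le6\mu A$ for large $A_0$. If $\mu_0$ is small, we may
take $\delta=\frac14$ and $\kappa=\mu^{2/3}$. Then $\sigma$ is absolute, and
\eqref{codim} gives
\[
n\dim Y-\codim U\ge\big(c_{1/4}-C\mu^{2/3}\big)A-C_* .
\]
This is at least $\frac14c_{1/4}A$ if $C\mu_0^{2/3}\le\frac12c_{1/4}$ and
$A_0$ is large.

In case ii) we have $\alpha=\frac12$, so $\cD\le(2+\mu)A$ for large $A_0$. We
take $\delta=(2-\mu)/12$ and $\kappa=8C_1\mu$. Then
$\codim U\le C(\mu)A+C_*$, where $C(\mu)$ depends only on $\mu$. Choose $n_0$
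with $n_0c_\delta\ge C(\mu)+2$. For large $A_0$, the left side of
\eqref{count} is then at least $A$.
\end{proof}

\begin{rem}
By Lemma \ref{coercive} and \eqref{GB}, every solution of large area with
$u\in\cX$ and $E\le0$ satisfies \eqref{hyp}. In cases i) and ii), its Morse
index relative to $H^1(M)\oplus(\cH^+)^{\oplus n}$ is therefore at most
$-c_0A$.
\end{rem}

\section{Existence of solutions}

Let $\mu_0$ and $n_0(\mu)$ be as in Theorem \ref{index}.

\begin{thm}\label{main1}
Let $M$ be a closed Riemann surface with any spin structure, and let
$0<\mu\le\mu_0$. For every sufficiently large $R$, the system \eqref{SL} for a
single spinor has a smooth solution with $\psi\not\equiv0$ and
\[
\frac R2\le\int_Me^{2u}dv\le CR,\qquad
-C\mu R\le E(u,\psi)\le-\frac{\mu R}2 ,
\]
where $C$ is an absolute constant. In particular, there are infinitely many
solutions, no two of which are related by a conformal transformation.
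\end{thm}

\begin{thm}\label{main2}
Let $M$ have positive genus, let $0<\mu<2$ and $n\ge n_0(\mu)$. Then the
conclusion of Theorem \ref{main1} holds for the system with $n$ spinors, with
$Cn$ in place of $C$.
\end{thm}

We need a standard fact from finite dimensional Morse theory.

\begin{lm}\label{morse}
Let $f$ be a smooth proper function, bounded below, on a finite dimensional
manifold $N$. Suppose that $\{f\le a\}$ carries a $j$-cycle with coefficients
in $\Z_2$ which is not a boundary in $N$. Then $f$ has a critical point in
$\{f\le a\}$ at which the Hessian has at most $\dim N-j$ positive eigenvalues.
\end{lm}

\begin{proof}
Otherwise, index plus nullity is less than $j$ at every critical point in
$\{f\le a\}$. By compactness, the same holds in $\{f\le a+2\epsilon\}$ for
some $\epsilon>0$. Take a Morse function $\tilde f$ sufficiently $C^2$-close
to $f$, with $a+\epsilon$ as a regular value. Its critical points in
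$\{\tilde f\le a+\epsilon\}$ have index less than $j$. This set contains
$\{f\le a\}$ and has the homotopy type of a complex of dimension less than
$j$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main1} and \ref{main2}]
Write $R=|M|\Lambda^2$, where $|M|$ is the area of $g$ and $\Lambda>\tau$. Let
$k$ be $n$ times the number of eigenvalues of $\D$ in $(-\Lambda,\tau]$. By
Lemma \ref{heat} b),
\begin{equation}\label{k}
k+1\le CnR
\end{equation}
for large $R$. Put $T=R+(k+1)/c_0$. The proof has five steps.

\medskip\noindent{\it Step 1. Penalization.}
Choose a smooth function $p\ge0$ on $(0,\infty)$ which vanishes on $[1,T]$, is
convex on $[1,\infty)$, and satisfies $p(s)/s\to\infty$ as $s\to\infty$. On
$(0,1]$ we take $p$ independent of $R$, with $p(s)=1/s$ near zero. Set
\[
J(u)=S(u)-\mu A(u)+p(A(u)).
\]
By Lemma \ref{coercive}, on $\cX$ we have
\begin{equation}\label{Jlow}
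J\ge\alpha\cD+\pi\chi(M)\log A-\mu A+p(A)-C_* .
\end{equation}
Thus $J$ is bounded below, and $\cD$ and $|\log A|$ are bounded on each
sublevel set. By the Moser--Trudinger and Jensen inequalities, the mean of $u$
is bounded there too. So the sublevel sets are bounded in $H^1(M)$.

Consider the constant function $\log\Lambda\in\cX$. For large $R$,
\[
a_R:=J(\log\Lambda)+1=2\pi\chi(M)\log\Lambda-\mu R+1\le-\tfrac34\mu R .
\]
By \eqref{Jlow}, $J\ge-C_*$ where $A\le1$, and $J\ge-\mu R/2-C_*\log R$ where
$1\le A\le R/2$. Hence, for large $R$ and $u\in\cX$,
\begin{equation}\label{sub}
J(u)\le a_R\quad\Longrightarrow\quad A(u)\ge R/2,\quad
\alpha\cD(u)\le\mu A(u)+L\log A(u),
\end{equation}
with $L\ge2\pi|\chi(M)|$ independent of $R$. We also require
$R/2>\max(A_0,1)$, where $A_0$ is given by Theorem \ref{index} for this $L$.
From now on $R$ is fixed.

\medskip\noindent{\it Step 2. Finite dimensional critical points.}
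For large $m$, let $X_m$ be the span of the eigenfunctions of $-\Delta$ with
eigenvalue at most $m$, and let $\cX_m=\cX\cap X_m$. On the sphere, $\cX_m$ is
a closed submanifold of $X_m$ of codimension three, because $x_i\in X_m$ and
the matrix $(\int x_ix_le^{2u})$ is positive definite. Let $\Pi_m$ be the
spectral projection of $\D$ for $[-m,m]$, and let $P_m$ be the real projective
space of $\cH_m=(\Pi_m\cH)^{\oplus n}$. On $\cX_m\times P_m$ define
\[
I_m(u,[\theta])=J(u)+\exp\big(mQ_u(\theta)\big),\qquad\|\theta\|=1 .
\]
This function is smooth, proper and bounded below.

The eigenspinors in $\cH_m$ with eigenvalue at most $-\Lambda$ span a subspace
$Z$, of dimension $j+1$, say. We have $Q_{\log\Lambda}\le0$ on $Z$. So
$I_m\le a_R$ on the $j$-cycle $\{\log\Lambda\}\times P(Z)$, which projects to
the nonzero class of $H_j(P_m;\Z_2)$. If $h_m=n\dim\Pi_m\cH^+$, then
$\dim P_m=h_m+k+j$. Lemma \ref{morse} gives a critical point
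$(u_m,[\theta_m])$ with $I_m\le a_R$, at which the Hessian has at most
\begin{equation}\label{upper}
\dim\cX_m+h_m+k
\end{equation}
positive eigenvalues.

Put $q_m=Q_{u_m}(\theta_m)$, $s_m=me^{mq_m}>0$ and
$\psi_m=\sqrt{s_m}\,\theta_m$. The critical point equations are
\begin{gather}
\D\theta_m+\Pi_m(e^{u_m}\theta_m)=q_mB\theta_m,\label{eqtheta}\\
J'(u_m)w+\int e^{u_m}|\psi_m|^2w=\int l_me^{2u_m}w
\qquad\text{for }w\in X_m.\label{equ}
\end{gather}
Here $l_m=0$ in positive genus. On the sphere, $l_m$ is a linear combination
of $x_1,x_2,x_3$ whose coefficients are Lagrange multipliers.

\medskip\noindent{\it Step 3. Passage to the limit.}
We pass to subsequences without mention. Since $J(u_m)\le a_R$, we have
$u_m\rightharpoonup u$ in $H^1$ and $e^{u_m}\to e^u$ in every $L^r$,
$r<\infty$. Thus $u\in\cX$ and $J(u)\le a_R$. Since $J$ is bounded below,
$e^{mq_m}$ is bounded, so
\begin{equation}\label{q}
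\limsup_{m\to\infty}q_m\le0 .
\end{equation}
Taking $w=1$ in \eqref{equ}, we find
\begin{equation}\label{mass}
\int e^{u_m}|\psi_m|^2=2\big(\mu-p'(A(u_m))\big)A(u_m)-2\pi\chi(M)
\le2\mu A(u_m)+L .
\end{equation}

We claim that $\psi_m\to\psi$ in $\cH^{\oplus n}$, where $\D\psi=-e^u\psi$. If
$s_m\to0$, this holds with $\psi=0$. Otherwise we may assume that $s_m$ is
bounded away from zero. Then $q_m=m^{-1}\log(s_m/m)$ and \eqref{q} give
$q_m\to0$. Let $\theta_m\rightharpoonup\theta$, so that
$e^{u_m}\theta_m\to e^u\theta$ in $L^2$. By \eqref{eqtheta},
\[
B^{-1}\D\theta_m=q_m\theta_m-\Pi_mB^{-1}(e^{u_m}\theta_m)
\]
converges strongly in $\cH^{\oplus n}$. The operator $B^{-1}\D$ is Fredholm,
so $\theta_m\to\theta$ strongly. Hence $\|\theta\|=1$ and
$\D\theta=-e^u\theta$. Now \eqref{mass} bounds $s_m$, and the claim follows.

On the sphere, taking $w=x_i$ in \eqref{equ} shows that $l_m$ is bounded, so
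$l_m\to l$. In all cases we obtain
\begin{equation}\label{limit}
-\Delta u=2\big(\mu-p'(A(u))\big)e^{2u}-e^u|\psi|^2-K_g+le^{2u}.
\end{equation}
As $e^u\psi\in L^3$, we have $\psi\in W^{1,3}\subset C^0$, and elliptic
regularity shows that $(u,\psi)$ is smooth.

Finally $l=0$, by a Kazdan--Warner identity (see \cite{KW}, and \cite{JMW2}
for the same use of it). Indeed, $J(u)+Q_u(\psi)$ is invariant under the
M\"obius group, since $S$, $A$ and $Q$ are, see \cite[Section 3]{JMW2}. Along
the flow of the conformal vector field $\nabla l$, the variation $\dot u$
satisfies $2e^{2u}\dot u=\operatorname{div}(e^{2u}\nabla l)$. The derivative
of $Q_u$ at $\psi$ vanishes, so \eqref{limit} gives
\[
0=\int le^{2u}\dot u=-\frac12\int|\nabla l|^2e^{2u}.
\]

\medskip\noindent{\it Step 4. The area bound.}
Use the chart $\xi\mapsto[\theta_m+s_m^{-1/2}\xi]$ of $P_m$, where
$\xi\in\cH_m$ is orthogonal to $\theta_m$ in $\cH^{\oplus n}$. For
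$w\in T_{u_m}\cX_m$, the Hessian of $I_m$ at the critical point satisfies
\begin{align*}
\operatorname{Hess}I_m(w,\xi)\ge{}&J''(u_m)(w,w)-2\int l_me^{2u_m}w^2
+\int e^{u_m}|\psi_m|^2w^2\\
&+4\int e^{u_m}w\la\psi_m,\xi\ra+2Q_{u_m}(\xi)-2q_m\|\xi\|^2 .
\end{align*}
We have dropped the square that comes from the second derivative of the
exponential. Since $p',p''\ge0$ on $[1,\infty)$,
\[
J''(u_m)(w,w)\ge\int\big(|\nabla w|^2-4\mu e^{2u_m}w^2\big).
\]
By Step 3, \eqref{q} and the Sobolev embeddings, it follows that
\begin{equation}\label{hess}
\operatorname{Hess}I_m(w,\xi)\ge\cL(w,\xi)
-o(1)\big(\|w\|_{H^1}^2+\|\xi\|^2\big),
\end{equation}
where $\cL$ is the form \eqref{L} of the limit $(u,\psi)$.

By \eqref{sub} and \eqref{mass}, the limit satisfies \eqref{hyp}. Let $U$ and
$Y$ be given by Theorem \ref{index}. On $U$ the norm $\|\nabla w\|_{L^2}$ is
equivalent to the $H^1$ norm. On the finite dimensional space $Y$ we have
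$\Pi_m\to\mathrm{Id}$ in operator norm. Therefore \eqref{Lpos} gives a number
$\sigma'>0$ such that, for large $m$,
\[
\cL(w,\xi^++\Pi_m\eta)\ge\sigma'\big(\|w\|_{H^1}^2+\|\xi^+\|^2
+\|\eta\|^2\big)
\]
for $w\in U$, $\xi^+\in(\Pi_m\cH^+)^{\oplus n}$ and $\eta\in Y^{\oplus n}$. In
particular, the vectors $\xi=\xi^++\Pi_m\eta$ form a subspace of $\cH_m$ of
dimension $h_m+n\dim Y$. We impose the further conditions
$w\in T_{u_m}\cX_m$ and $\xi\perp\theta_m$. By \eqref{hess}, for large $m$ the
Hessian is positive definite on a space of dimension at least
\[
(\dim\cX_m-\codim U)+(h_m+n\dim Y-1).
\]
Comparing with \eqref{upper} and using \eqref{count}, we conclude that
\begin{equation}\label{area}
c_0A(u)\le n\dim Y-\codim U\le k+1 .
\end{equation}

\medskip\noindent{\it Step 5. Conclusion.}
By \eqref{sub} and \eqref{area}, $1<A(u)<T$. Hence $p$ vanishes near $A(u)$,
and \eqref{limit} shows that $(u,\psi)$ solves \eqref{SL}. By \eqref{k},
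$R/2\le A(u)\le CnR$. Moreover $E(u,\psi)=J(u)\le a_R\le-\mu R/2$, while
\eqref{Jlow} gives $E(u,\psi)\ge-2\mu A(u)$ for large $R$. Finally, \eqref{GB}
shows that $\psi\not\equiv0$ as soon as $\mu R>4\pi$. Conformal
transformations preserve the area, so letting $R\to\infty$ gives infinitely
many inequivalent solutions.
\end{proof}

\end{document}
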